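\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label={(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Malthusian behavior\\ of growth-fragmentation semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bertoin proved a necessary condition for the Malthusian behavior of a growth-fragmentation semigroup, and a criterion on the growth rate for the convergence to be exponentially fast. We give short proofs of both theorems under their original assumptions. They rest on one elementary bound for the Feynman-Kac semigroup killed at a point, and on classical renewal theory. No spectral theory, martingale or change of probability is needed, and the exponential estimate comes out uniformly in the initial mass and the test function.
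\end{abstract}

\section{Introduction}

Consider particles that gain mass continuously and occasionally break into smaller pieces, independently of one another and without loss of mass. Let $c(x)$ be the speed at which a particle of mass $x$ grows, and $k(x,y)$ the rate at which it creates fragments of mass $y<x$. The average evolution of this system is described by the semigroup $(T_t)_{t\geq0}$ generated by
\[
\mathcal Af(x)=c(x)f'(x)+\int_0^x f(y)k(x,y)\,\dd y-K(x)f(x),\qquad x>0,
\]
where $K(x)=\int_0^x\bar k(x,y)\,\dd y$ and $\bar k(x,y)=x^{-1}yk(x,y)$.

The behavior of the semigroup is called Malthusian if there are $\rho\in\RR$, a positive function $h$ and a nonzero Radon measure $\nu$ such that
\begin{equation}\label{e:malthus}
\lim_{t\to\infty}\e^{-\rho t}T_tf(x)=h(x)\ip{\nu}{f}
\end{equation}
for all $x>0$ and all $f\in\mathcal C_c$, the space of continuous functions with compact support in $(0,\infty)$. This property, and the speed of the convergence, have traditionally been studied by spectral and entropy methods; see \cite{DG,MS,Per}.

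We work in the probabilistic framework of Bertoin and Watson \cite{BW} and Bertoin \cite{Ber}. For any function $f$, write $\underline f(x)=f(x)/x$. As in \cite{Ber}, the standing assumptions on the rates are that
\begin{gather}
\underline c \text{ is continuous, positive and bounded on }(0,\infty),\label{e:c}\\
x\mapsto\bar k(x,\cdot)\text{ is a continuous bounded map from $(0,\infty)$ to }L^1(\dd y).\label{e:k}
\end{gather}
Let $X$ be the strong Markov process which follows the flow $\dot x=c(x)$ between its jumps, and jumps from $x$ to $\dd y$ at rate $\bar k(x,y)\,\dd y$. Its law when started from $x$ is $\PP_x$. We set $H(y)=\inf\{t>0:X_t=y\}$ and also assume irreducibility:
\begin{equation}\label{e:irr}
\PP_x(H(y)<\infty)>0\qquad\text{for all }x,y>0.
\end{equation}
The semigroup is given by the Feynman-Kac formula \cite[Lemma 2.2]{BW}
\begin{equation}\label{e:fk}
T_tf(x)=x\,\EE_x\bigl(\mathcal E_t\,\underline f(X_t)\bigr),\qquad \mathcal E_t=\exp\Bigl(\int_0^t\underline c(X_r)\,\dd r\Bigr),
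\end{equation}
which we take as the definition of $T_tf$ for every measurable $f$ with $\underline f$ bounded. Introduce
\[
L_{x,y}(q)=\EE_x\bigl(\e^{-qH(y)}\mathcal E_{H(y)},\,H(y)<\infty\bigr),\qquad \lambda=\inf\{q\in\RR:L_{y,y}(q)<1\}.
\]
The function $L_{x,y}:\RR\to(0,\infty]$ is nonincreasing, and right-continuous by monotone convergence. It tends to $\infty$ at $-\infty$ and is less than $1$ for $q>\sup\underline c$. Hence the Malthus exponent $\lambda$ is finite and $L_{y,y}(\lambda)\leq1$. We shall recover below that $\lambda$ does not depend on $y$.

It was shown in \cite{BW} that the condition
\begin{equation}\label{e:cond}
L_{y,y}(\lambda)=1\quad\text{and}\quad m(y)\coloneqq-L'_{y,y}(\lambda)<\infty,
\end{equation}
where the derivative is taken from the right, implies \eqref{e:malthus} with $\rho=\lambda$ and
\begin{equation}\label{e:profile}
h(x)=xL_{x,x_0}(\lambda),\qquad \nu(\dd x)=\frac{\dd x}{h(x)c(x)m(x)}.
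\end{equation}
Here $x_0>0$ is an arbitrary point, fixed from now on. Our purpose is to give simpler proofs of the two theorems of \cite{Ber}. The first is a converse to this implication.

\begin{theorem}\label{T1}
Let $\rho\in\RR$. Assume that there are $x_1,x_2>0$ and nonnegative $f,g\in\mathcal C_c$, with $f\not\equiv0$, such that
\begin{enumerate}
\item $\limsup_{t\to\infty}\e^{-\rho t}T_tf(x_1)<\infty$,
\item $\liminf_{t\to\infty}\e^{-\rho t}T_tg(x_2)>0$.
\end{enumerate}
Then $\rho=\lambda$, condition \eqref{e:cond} holds for every $y>0$, and \eqref{e:malthus} holds with $h$ and $\nu$ given by \eqref{e:profile}.
\end{theorem}

The second, whose proof takes up most of \cite{Ber}, concerns the speed of convergence.

\begin{theorem}\label{T2}
Assume that
\begin{equation}\label{e:crit}
\limsup_{x\to0+}\frac{c(x)}x<\lambda\quad\text{and}\quad\limsup_{x\to\infty}\frac{c(x)}x<\lambda.
\end{equation}
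Then $L_{x_0,x_0}(q)<\infty$ for some $q<\lambda$, condition \eqref{e:cond} holds, and there are constants $C,\beta>0$ such that
\begin{equation}\label{e:exp}
\bigl|\e^{-\lambda t}T_tf(x)-h(x)\ip\nu f\bigr|\leq Cx\,\e^{-\beta t}\,\|\underline f\|_\infty
\end{equation}
for all $t\geq0$, $x>0$ and measurable $f$ with $\underline f$ bounded.
\end{theorem}

The statement in \cite{Ber} is that the left-hand side of \eqref{e:exp} is $o(\e^{-\beta t})$ for each $x>0$ and $f\in\mathcal C_c$. It follows from \eqref{e:exp} on decreasing $\beta$.

Let us compare with the existing proofs. In \cite{Ber}, Theorem \ref{T1} is obtained by tilting $X$ with a supermartingale and showing that the tilted process is positive recurrent. For Theorem \ref{T2}, the Krein-Rutman theorem is applied on compact intervals in which $X$ remains irreducible. The two endpoints are then removed separately with the help of further martingales and supermartingales, and the resulting estimates are pieced together. In both cases the convergence itself is imported from \cite{BW}. Cavalli \cite{Cav} adapted this approach to the case where $0$ is an entrance boundary. Uniform estimates of the type \eqref{e:exp} are also known under Lyapunov and minorization conditions, through a non-conservative Harris theorem \cite{BCGM} or the theory of quasi-stationary distributions \cite{VW}.

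Here we kill the weighted process at a single point and estimate its Green function. The weighted time spent in a compact set before reaching $y$ is at most a constant times $L_{x,y}(q)$, because from that set $y$ can be reached in bounded time. This bound reduces Theorem \ref{T1} to summing a geometric series. Under \eqref{e:crit}, the discounted weight decays outside a compact set, so the same bound controls the \emph{total} weighted time before reaching $y$. Gronwall's inequality then yields exponential decay.

Several ingredients have antecedents. The decomposition at return times, and the Markov inequality used in Lemma \ref{L:local}(ii), appear in \cite[Propositions 3.1 and 3.3]{BW}. The uniform lower bound for hitting probabilities is that of \cite[Lemma 2.1]{Ber}, and a related use of it, for the tilted process, is made in Lemma 2.4 there. That a bounded Green function forces exponential moments is the principle of Khas'minskii's lemma \cite{Kha}, and Section \ref{s:T2} is in the spirit of the gauge theorems for Schr\"odinger operators \cite{Chen,CZ}. All of these steps are proved below, as is the sufficiency of \eqref{e:cond}. Given \eqref{e:fk}, the only result we quote is Stone's form of the renewal theorem.

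Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{s:T1} and \ref{s:T2}, and a few comments close the paper. Throughout, the Markov property is combined with the multiplicativity of $\mathcal E$ without further notice. Since $K$ is bounded and the flow is strictly increasing, neither the jumps of $X$ nor its visits to a given point accumulate. The letter $C$ denotes a finite constant that may change from line to line.

\section{Proof of Theorem \ref{T1}}\label{s:T1}

We first write the renewal equation at a point and bound its terms. Its Laplace transform then gives \eqref{e:cond}, and the renewal theorem gives \eqref{e:malthus}.

Fix $y>0$ and $q\in\RR$, and write $H=H(y)$, $W_t=\e^{-qt}\mathcal E_t$ and $\ell(x)=L_{x,y}(q)$. For measurable $\varphi$, bounded or nonnegative, set
\[
P_t\varphi(x)=\EE_x\bigl(W_t\varphi(X_t)\bigr),\qquad Q_t\varphi(x)=\EE_x\bigl(W_t\varphi(X_t),\,t<H\bigr).
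\]
Thus $\e^{-qt}T_tf(x)=xP_t\underline f(x)$, and $(Q_t)$ is a semigroup by the Markov property. Define also
\[
G\varphi(x)=\int_0^\infty Q_t\varphi(x)\,\dd t,\qquad F_x(\dd t)=\EE_x(W_H,\,H\in\dd t).
\]
The measure $F_x$ on $(0,\infty)$ has total mass $\ell(x)$. We add a subscript $q$ to these objects when $q$ varies.

Splitting according to the number of visits to $y$ during $(0,t]$, we get from the strong Markov property
\begin{equation}\label{e:ren}
P_t\varphi(x)=Q_t\varphi(x)+(F_x*U*\psi)(t),\quad\text{where } U=\sum_{n\geq0}F_y^{*n},\quad\psi(t)=Q_t\varphi(y).
\end{equation}
For $\varphi\geq0$, integration in $t$ gives, with the convention $0\cdot\infty=0$,
\begin{equation}\label{e:res}
R_q\varphi(x)\coloneqq\int_0^\infty P_t\varphi(x)\,\dd t=G_q\varphi(x)+\ell_q(x)\,G_q\varphi(y)\sum_{n\geq0}L_{y,y}(q)^n.
\end{equation}
The following lemma is the basis of both theorems.

\begin{lemma}\label{L:local}
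Let $I=[a,b]$ with $0<a<y<b$.
\begin{enumerate}
\item There are $s,C>0$ such that for all $x>0$ and $t\geq0$,
\[
Q_t\one_I(x)\leq C\,F_x\bigl((t,t+s]\bigr),\qquad\text{and hence}\qquad G\one_I(x)\leq Cs\,\ell(x).
\]
\item If $\ell(y)<\infty$, then $\ell$ is bounded on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow crosses $I$ in time $s_0=\int_a^b\dd z/c(z)$. From any starting point, $X$ makes no jump before time $s_0$ with probability at least $p=\exp(-s_0\sup K)$. Note also that $W_t\geq\e^{-|q|t}$.

(i) By \eqref{e:irr}, there is $s_1$ with $\PP_b(H\leq s_1)>0$. Put $s=s_0+s_1$. Considering the paths that first follow the flow up to $b$, we find
\[
F_z\bigl((0,s]\bigr)\geq\e^{-|q|s}\,p\,\PP_b(H\leq s_1)\eqqcolon1/C\qquad\text{for all }z\in I.
\]
The Markov property at time $t$ now gives
\[
F_x\bigl((t,t+s]\bigr)=\EE_x\Bigl(W_t\,F_{X_t}\bigl((0,s]\bigr),\,t<H\Bigr)\geq Q_t\one_I(x)/C.
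\]
The second inequality follows by integrating in $t$.

(ii) For $z\neq y$, the strong Markov property gives
\[
\ell(x)\geq\EE_x\bigl(W_{H(z)},\,H(z)<H\bigr)\,\ell(z).
\]
For $x=y$ and $z=a$ the expectation is positive, since otherwise no excursion from $y$ would visit $a$, contrary to \eqref{e:irr}. So $\ell(a)<\infty$. Next take $x=a$ if $z\in(a,y)$, and $x=y$ if $z\in(y,b]$. Paths without jumps show that the expectation is then at least $p\,\e^{-|q|s_0}$, which bounds $\ell(z)$ uniformly.
\end{proof}

\begin{lemma}\label{L:res}
Let $\varphi\in\mathcal C_c$ be nonnegative and not identically zero. Then $G_q\varphi(y)>0$ and, for every $x>0$, $R_q\varphi(x)$ is finite if and only if $L_{y,y}(q)<1$. In particular, $\lambda$ does not depend on $y$.
\end{lemma}

\begin{proof}
Irreducibility and right-continuity of the paths give $R_q\varphi(y)>0$, so $G_q\varphi(y)>0$ by \eqref{e:res}. As $\ell_q(x)>0$, the right-hand side of \eqref{e:res} is infinite when $L_{y,y}(q)\geq1$. When $L_{y,y}(q)<1$, it is finite by Lemma \ref{L:local} applied to a large interval. Finally, $R_q$ does not involve $y$.
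\end{proof}

We can already prove the first two assertions of the theorem.

\begin{proposition}\label{P:nec}
Under the assumptions of Theorem \ref{T1}, $\rho=\lambda$ and \eqref{e:cond} holds for every $y>0$.
\end{proposition}

\begin{proof}
Since $t\mapsto T_tf(x_1)$ is locally bounded, assumption (i) gives $R_q\underline f(x_1)<\infty$ for all $q>\rho$. By Lemma \ref{L:res}, $L_{y,y}(q)<1$ for these $q$, and so $L_{y,y}(\rho)\leq1$. Lemma \ref{L:local} then shows that $\ell_\rho(x_2)$, $G_\rho\underline g(x_2)$ and $G_\rho\underline g(y)$ are finite. These quantities are nonincreasing in the subscript. Hence assumption (ii) and \eqref{e:res} yield, for some $\eta>0$,
\[
\frac{\eta}{q-\rho}\leq R_q\underline g(x_2)\leq\frac{C}{1-L_{y,y}(q)},\qquad\rho<q<\rho+1.
\]
That is, $0<1-L_{y,y}(q)\leq C(q-\rho)/\eta$. Letting $q\downarrow\rho$ gives $L_{y,y}(\rho)=1$, whence $\lambda=\rho$, and $m(y)\leq C/\eta$.
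\end{proof}

For the convergence we use the following classical result. The first part is due to Stone \cite{Sto}; for both parts, see \cite[Theorems VII.1.1 and VII.2.10]{Asm}.

\begin{theorem}[Renewal theorem]\label{T:stone}
Let $F$ be an absolutely continuous probability measure on $(0,\infty)$ with finite mean $m$. Then
\[
\sum_{n\geq0}F^{*n}(\dd t)=u(t)\,\dd t+U_0(\dd t),
\]
where $U_0$ is a finite measure, $u$ is bounded and $u(t)\to1/m$ as $t\to\infty$. If $F$ has a finite exponential moment, the decomposition can be chosen so that $|u(t)-1/m|+U_0([t,\infty))=O(\e^{-\varepsilon t})$ for some $\varepsilon>0$.
\end{theorem}

The measure $F_y$ is absolutely continuous. Indeed, under $\PP_y$ a return to $y$ requires at least one jump. If the last jump in $(0,H]$ is the $n$-th one, occurring at time $J_n$, then
\[
H=J_n+\int_{X_{J_n}}^y\frac{\dd z}{c(z)}.
\]
Given $J_n$ and $X_{J_n-}$, the variable $X_{J_n}$ has a density, and the integral is a $\mathcal C^1$ function of its lower limit with nonvanishing derivative. Summing over $n$ shows that $\PP_y(H\in A)=0$ for every Lebesgue-null set $A\subset(0,\infty)$.

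The next statement, originally from \cite{BW}, completes the proof of Theorem \ref{T1}.

\begin{proposition}\label{P:suff}
If \eqref{e:cond} holds for some $y$, then it holds for all $y$, and \eqref{e:malthus} holds with $\rho=\lambda$ and \eqref{e:profile}. Moreover, for $y=x_0$, $q=\lambda$ and every measurable $f\geq0$,
\begin{equation}\label{e:nu}
\ip\nu f=G\underline f(x_0)/m(x_0).
\end{equation}
\end{proposition}

\begin{proof}
Take $q=\lambda$ and a point $y$ satisfying \eqref{e:cond}, so that $F_y$ is a probability measure with mean $m(y)$. Let $\varphi\in\mathcal C_c$. By Lemma \ref{L:local}, for each $x$ the measure $F_x$ is finite, and $t\mapsto Q_t\varphi(x)$ is bounded, integrable and tends to $0$. By Theorem \ref{T:stone} and dominated convergence, $U*\psi$ is bounded and tends to $G\varphi(y)/m(y)$. Dominated convergence in \eqref{e:ren} then gives
\begin{equation}\label{e:lim}
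\lim_{t\to\infty}P_t\varphi(x)=L_{x,y}(\lambda)\,\frac{G\varphi(y)}{m(y)},\qquad x>0.
\end{equation}
For a fixed nonzero $\varphi\geq0$, this limit, say $A(x)$, is positive and finite. So Proposition \ref{P:nec} applies, and \eqref{e:cond} and \eqref{e:lim} hold for every $y$. Thus $A(x)=L_{x,y}(\lambda)A(y)$ for all $x,y$, and therefore
\begin{equation}\label{e:inv}
L_{x,y}(\lambda)L_{y,x}(\lambda)=1.
\end{equation}

It remains to prove \eqref{e:nu}, since \eqref{e:lim} with $y=x_0$ is then \eqref{e:malthus}. Take $y=x_0$ and let
\[
N_q(z)=\EE_y\Bigl(\sum_{0<t\leq H}\e^{-qt}\mathcal E_t\one_{\{X_t=z\}}\Bigr).
\]
The change of variable $z=X_t$ between consecutive jumps gives
\[
G_\lambda\varphi(y)=\int_0^\infty\varphi(z)N_\lambda(z)\,\frac{\dd z}{c(z)}\qquad\text{for measurable }\varphi\geq0.
\]
For $q>\lambda$, compute the expected total weight of all visits to $z$ in two ways, by cutting the path either at its visits to $y$ or at its visits to $z$:
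\[
\frac{N_q(z)}{1-L_{y,y}(q)}=\EE_y\Bigl(\sum_{t>0}\e^{-qt}\mathcal E_t\one_{\{X_t=z\}}\Bigr)=\frac{L_{y,z}(q)}{1-L_{z,z}(q)}.
\]
Multiply by $q-\lambda$ and let $q\downarrow\lambda$. By monotone convergence, \eqref{e:cond} and \eqref{e:inv},
\[
\frac{N_\lambda(z)}{m(y)}=\frac{L_{y,z}(\lambda)}{m(z)}=\frac{z}{h(z)m(z)}.
\]
Substituting this in the formula for $G_\lambda\underline f(y)$ gives \eqref{e:nu}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s:T2}

In this section we assume \eqref{e:crit} and use the notation above with $y=x_0$ and $q=\lambda$. We show that $G\one$ is bounded, deduce that $Q_t$ decays exponentially, and insert this into the renewal equation.

\subsection{Bounding the Green function}

Let $M=\sup\underline c$. By \eqref{e:crit}, we have $\lambda>0$, and there are $\delta\in(0,\lambda)$ and an interval $I=[a,b]$ with $0<a<y<b$ such that
\begin{equation}\label{e:drift}
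\underline c-\lambda\leq-\delta+M\one_I\qquad\text{on }(0,\infty).
\end{equation}

\begin{lemma}\label{L:green}
The functions $\ell$ and $G\one$ are bounded on $(0,\infty)$.
\end{lemma}

\begin{proof}
As $\ell(y)=L_{y,y}(\lambda)\leq1$, Lemma \ref{L:local}(ii) shows that $\ell$ is bounded on $I$. Starting from $x\notin I$, let $\tau\leq H$ be the first entrance time in $I$. On $\{\tau<\infty\}$ we have $X_\tau\in I$, and $W_\tau\leq1$ by \eqref{e:drift}. The strong Markov property at $\tau$ gives $\ell(x)\leq\max(1,\sup_I\ell)$. So $\ell$ is bounded, and so is $G\one_I$ by Lemma \ref{L:local}(i).

Next, since $\dd W_t=(\underline c(X_t)-\lambda)W_t\,\dd t$, inequality \eqref{e:drift} yields along every path
\[
0\leq W_{t\wedge H}\leq1-\delta\int_0^{t\wedge H}W_r\,\dd r+M\int_0^{t\wedge H}W_r\one_I(X_r)\,\dd r.
\]
Taking expectations and letting $t\to\infty$, we obtain $\delta\,G\one\leq1+M\,G\one_I$.
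\end{proof}

\subsection{Exponential decay of the killed semigroup}

Set $\Gamma=\sup G\one\in(0,\infty)$.

\begin{lemma}\label{L:decay}
There is a constant $C$ such that for all $x>0$ and $t\geq0$,
\[
Q_t\one(x)+F_x\bigl((t,\infty)\bigr)\leq C\e^{-t/\Gamma}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $\Phi(t)=\int_t^\infty Q_r\one(x)\,\dd r$. The semigroup property gives, for almost every $t$,
\[
\Phi(t)=Q_tG\one(x)\leq\Gamma\,Q_t\one(x)=-\Gamma\,\Phi'(t).
\]
As $\Phi$ is absolutely continuous and $\Phi(0)\leq\Gamma$, it follows that $\Phi(t)\leq\Gamma\e^{-t/\Gamma}$. Now $Q_r\one\leq\e^M$ for $r\leq1$. Hence $Q_{t+1}\one\leq\e^MQ_r\one$ for $r\in[t,t+1]$, and averaging over $r$ gives $Q_{t+1}\one(x)\leq\e^M\Phi(t)$. This bounds the first term. For the second, the Markov property gives $F_x((t,\infty))=Q_t\ell(x)$, and $\ell$ is bounded.
\end{proof}

In particular,
\[
L_{y,y}(q)=\int_0^\infty\e^{(\lambda-q)t}F_y(\dd t)<\infty\qquad\text{for all }q>\lambda-1/\Gamma,
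\]
which is the first claim of Theorem \ref{T2}. The Laplace transform $L_{y,y}$ is therefore smooth near $\lambda$. It is at least $1$ to the left of $\lambda$ and less than $1$ to the right, so \eqref{e:cond} holds.

\subsection{Proof of \eqref{e:exp}}

Let $\varphi=\underline f$ with $\|\varphi\|_\infty\leq1$; no constant below depends on $f$, $x$ or $t$. The function $\psi(t)=Q_t\varphi(y)$ satisfies $|\psi(t)|\leq C\e^{-t/\Gamma}$. Writing $m=m(y)$ and applying \eqref{e:nu} to the positive and negative parts of $f$, we see that $\ip\nu f=m^{-1}\int_0^\infty\psi(r)\,\dd r$, so $|\ip\nu f|\leq\Gamma/m$.

The probability measure $F_y$ is absolutely continuous and has an exponential moment. With the notation of Theorem \ref{T:stone}, the difference $\Delta(t)=(U*\psi)(t)-\ip\nu f$ equals
\[
\int_0^t\Bigl(u(t-r)-\frac1m\Bigr)\psi(r)\,\dd r+(U_0*\psi)(t)-\frac1m\int_t^\infty\psi(r)\,\dd r.
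\]
Splitting both convolutions at $t/2$ gives $|\Delta(t)|\leq C\e^{-\beta t}$ with $\beta=\frac12\min(\varepsilon,1/\Gamma)$. Finally, \eqref{e:ren} reads
\[
P_t\varphi(x)-\ell(x)\ip\nu f=Q_t\varphi(x)+\int_{(0,t]}\Delta(t-r)\,F_x(\dd r)-\ip\nu f\,F_x\bigl((t,\infty)\bigr).
\]
Since $\beta<1/\Gamma$, Lemma \ref{L:decay} shows that $\sup_x\int\e^{\beta r}F_x(\dd r)<\infty$, and that each of the three terms on the right is at most $C\e^{-\beta t}$ in absolute value. Multiplying by $x$ gives \eqref{e:exp}, and Theorem \ref{T2} is proved.\qed

\subsection{Further comments}

\begin{enumerate}
\item The definition of $\lambda$ enters Lemmas \ref{L:green} and \ref{L:decay} only through the finiteness of $L_{y,y}(\lambda)$. Their proofs thus show that if $L_{y,y}(q)<\infty$ at some $q$ exceeding both upper limits in \eqref{e:crit}, then $L_{y,y}$ is finite in a neighborhood of $q$. This is why no approximation of $\lambda$ by eigenvalues on compact intervals is required.

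\item The process is never killed on leaving $I$. Whether it stays irreducible inside $I$, a question that has to be settled in \cite[Section 3.1]{Ber}, is therefore irrelevant here. For the same reason, $0$ and $\infty$ are treated together.

\item Any condition on $c$ and $k$ that implies \eqref{e:crit} yields the uniform estimate \eqref{e:exp}. Such conditions are discussed in \cite[Section 3.6]{Ber}.
\end{enumerate}

\end{document}
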